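\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\dof}{\bf}

\title{Correlated Bootstrap Percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $r$-neighbor bootstrap percolation in a large cube of
$\Z^d$, for all $d\ge r\ge 2$, started from a high excursion set of a
Gaussian field whose correlations decay like $|x|^{-a}$. For $a>1$ we
prove that the metastability threshold is sharp, with the same constant
as for independent sites, even when the correlations are not summable.
For $a\le 1$ a fluctuation of the field offers a cheaper way to nucleate.
The threshold then moves to a different scale, which we determine up to
constant factors. In particular, the Gaussian free field has the
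independent threshold when $d\ge4$, but not when $d=3$.
\end{abstract}

\section{Introduction}

Fix integers $d\ge r\ge2$. In {\dof bootstrap percolation} on the cube
$\{1,\dots,L\}^d$, the sites of a random set $A$, called {\dof occupied},
are {\dof active} from the start. Any other site of the cube becomes
active once $r$ of its neighbors in the cube are active, and stays so.

We take $A$ to be an excursion set of a stationary Gaussian field. Let
$(\xi_y)_{y\in\Z^d}$ be independent standard normal variables, let
$\kappa:\Z^d\to[0,\infty)$ satisfy $\sum_x\kappa(x)^2=1$, and put
$$
\varphi_x=\sum_y\kappa(x-y)\xi_y,\qquad A=\{x:\varphi_x\ge h\},\qquad
p=p(h)=\P(\varphi_0\ge h).
$$
Write $|x|$ for the maximum norm. For some $a\in(0,d)$ and positive
constants $c,C$, we always assume the first, and sometimes also the
second, of the bounds
\begin{align}
\kappa(x)&\le C(1+|x|)^{-(d+a)/2},\label{K1}\\
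\kappa(x)&\ge c\,(1+|x|)^{-(d+a)/2}.\label{K2}
\end{align}
They bound the covariance $K(x)=\E\,\varphi_0\varphi_x$ above and below,
respectively, by multiples of $(1+|x|)^{-a}$. When $\kappa$ is supported
at the origin, the sites are independent.

Let $I(L,p)$ be the probability that every site of the cube becomes
active. Put
$$
D=d-r+1,\qquad \ell=p^{-1/D},
$$
and let $\exp_j$ be the $j$-fold iterated exponential. For $z>0$ let
$\beta=\beta(z)$ be the positive root of
\begin{equation}\label{beta}
\beta^2=(1-e^{-(r-1)z})\,\beta+e^{-(r-1)z}(1-e^{-z}),
\end{equation}
and define $g=-\log\beta$ and $\lambda=\int_0^\infty g(z^D)\,dz$. For
$d=r=2$ this gives $\lambda=\pi^2/18$ \cite{holroyd}. We prove two
theorems.

\begin{thm}[weak correlations]\label{weak}
Suppose that (\ref{K1}) holds with $a>1$. For every $\epsilon>0$, as
$p\to0$,
$$
I(L,p)\to
\begin{cases}
0&\text{if }L\le\exp_{r-1}\big[(\lambda-\epsilon)\,p^{-1/D}\big],\\[2pt]
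1&\text{if }L\ge\exp_{r-1}\big[(\lambda+\epsilon)\,p^{-1/D}\big].
\end{cases}
$$
\end{thm}

\begin{thm}[strong correlations]\label{strong}
Suppose that (\ref{K1}) and (\ref{K2}) hold with $a\le1$, and let
$$
b=b(p)=
\begin{cases}
p^{-a/D}\,(\log p^{-1})^{a/D-1}&\text{if }a<1,\\[2pt]
p^{-1/D}\,(\log\log p^{-1})^{1/D}\big/\log p^{-1}&\text{if }a=1.
\end{cases}
$$
There are constants $c,C>0$ such that, as $p\to0$,
$$
I(L,p)\to
\begin{cases}
0&\text{if }L\le\exp_{r-1}(c\,b),\\[2pt]
1&\text{if }L\ge\exp_{r-1}(C\,b).
\end{cases}
$$
\end{thm}

Since $b=o(p^{-1/D})$, the condition $a>1$ in Theorem~\ref{weak} is
optimal for every $d$ and $r$. We do not obtain a sharp constant in
Theorem~\ref{strong}.

\paragraph{Independent sites.}
Bootstrap percolation was introduced in \cite{clr}. For independent
sites, the order of the threshold was found by Aizenman and Lebowitz
\cite{al} when $r=2$, and by Cerf, Cirillo and Manzo \cite{cc,cm} when
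$r\ge3$. The independent case of Theorem~\ref{weak} is due to Holroyd
\cite{holroyd} for $d=r=2$, and to Balogh, Bollob\'as, Duminil-Copin and
Morris \cite{bbm,bbdm} in general. In the plane, Gravner and Holroyd
\cite{local} showed that the relative correction for a local version of
the model is $\sqrt p$, up to logarithms. The corresponding statement for
the standard model was proved and then sharpened in \cite{ghm,hm,ht}.

All of these works concern product measure. For a model of nucleation
this is a substantial restriction. The threshold is set by an extremely
rare event, and dependence that hardly affects a typical configuration
can change the probability of such an event drastically. To our
knowledge, Theorems \ref{weak} and \ref{strong} are the first results on
the threshold in the presence of long-range correlations.

\paragraph{Two ways to nucleate.}
Here is a heuristic for $r=2$. An active cube grows easily once its side
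is much larger than $\ell$, because its faces then meet many occupied
sites. With independent sites, reaching that size has probability
$e^{-\Theta(\ell)}$. In a correlated field there is an alternative.
Raising $\varphi$ by $1/h$ on a ball of radius $\ell$ multiplies the
density there by a constant, and has probability about
$\exp(-\ell^a/h^2)$. This is cheaper precisely when $a\le1$. The logarithms
in $b$ record how far the raised region must extend for the rest of the
growth to cost less than the raising did.

The same borderline $a=1$ governs the probability of long connections in
subcritical excursion sets; see Popov and R\'ath \cite{pr}, Goswami,
Rodriguez and Severo \cite{grs}, and Muirhead and Severo \cite{ms}. Here
the occupied sites of a nucleus are far from connected, and the required
shift of the field tends to zero.

\paragraph{The free field.}
Let $d\ge3$ and let $P_t$ be the kernel of continuous-time simple random
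walk. Taking $\kappa$ proportional to $\int_0^\infty t^{-1/2}P_t\,dt$
gives the normalized Gaussian free field. Standard heat kernel bounds show
that $\kappa(x)$ has order $(1+|x|)^{1-d}$, so $a=d-2$. Thus
Theorem~\ref{weak} applies for $d\ge4$. For $d=3$, the transition occurs
when
$$
\log L\asymp\frac{\sqrt{\log\log p^{-1}}}{\sqrt p\,\log p^{-1}}\quad(r=2),
\qquad
\log\log L\asymp\frac{\log\log p^{-1}}{p\,\log p^{-1}}\quad(r=3).
$$

\paragraph{Outline of proof.}
Section~\ref{sec:gauss} collects estimates on the field.
Section~\ref{sec:ub} proves the upper bound on $I(L,p)$ in
Theorem~\ref{weak}. The known proofs for independent sites rest on the
van den Berg--Kesten inequality, which is not available for $A$. Nor is $A$
dominated by a product measure of density comparable to $p$. We show
instead that, on scale $\ell$, it is contained in an independent set
together with defects whose coordinate projections have size $o(\ell)$.
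We then prove that arbitrary defects of this kind leave the nucleation
rate unchanged to leading order.

For the latter step we use Holroyd's hierarchies \cite{holroyd}, written
as a recursion, and the slabs, gaps and bounded windows of
\cite{bbm,bbdm}. The passage to larger $r$ uses the slicing of
\cite{cc}, followed by a renormalization in the manner of Gou\'er\'e
\cite{gouere}, with small changes of the level $h$ as in \cite{pr,ms}.
Section~\ref{sec:lb} proves the lower bound, with the growth mechanism of
\cite{bbm}. Section~\ref{sec:strong} supplies the two further estimates
needed for Theorem~\ref{strong}. No earlier result on bootstrap
percolation is assumed.

\section{Gaussian Estimates}\label{sec:gauss}

Throughout, $h$ is large, so that $h^2\sim2\log p^{-1}$. We write $\P_h$
when the level needs to be shown. The positive constants $c,C$ do not
depend on $h$ and may change at each appearance. Distances, diameters and
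balls $B(x,s)$ refer to the maximum norm unless stated otherwise, and
lengths are tacitly rounded to integers.

The hazard rate of the normal law at $t\ge0$ lies between $t$ and $t+1$,
so
\begin{equation}\label{tail}
p\,e^{uh/2}\le p(h-u)\le p\,e^{2uh}\qquad(0\le u\le h).
\end{equation}
In particular, changing $h$ by $O(h^{-2})$ multiplies $p$, $\ell$ and $b$
by $1+o(1)$.

For $m\ge1$ let $\kappa_m(x)=\kappa(x)1_{\{|x|>m\}}$, and split the field
into
$$
\psi^m=\kappa_m*\xi\qquad\text{and}\qquad\varphi^m=\varphi-\psi^m .
$$
The restrictions of $\varphi^m$ to sets at mutual distances greater than
$2m$ are independent, and $\operatorname{Var}\psi^m_x\le Cm^{-a}$. As
$\kappa\ge0$, the covariance of $\varphi^m$ is at most $K$. By considering
the sum of $\varphi^m$ over a finite set $Z$, we get for $t>0$
\begin{equation}\label{many}
\P\big(\varphi^m\ge t\text{ on }Z\big)\le
\exp\bigg[-\frac{t^2|Z|^2}{2\sum_{x,y\in Z}K(x-y)}\bigg].
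\end{equation}
We have $K(x)<1$ for $x\ne0$ by the Cauchy--Schwarz inequality, and
$K(x)\to0$ at infinity. Hence we may fix $\theta\in(0,1/10)$ so small that,
for all $m$ and all $x\ne y$,
\begin{equation}\label{pair}
\P\big(\varphi^m_x,\varphi^m_y\ge(1-\theta)h\big)
+\P\big(\varphi^m_x\ge(1-\theta)h\big)^2\le p^{1+(d+5)\theta}.
\end{equation}
Events increasing in $A$ are increasing in $\xi$, so they are positively
correlated by the Harris inequality.

\begin{lemma}[decoupling]\label{dec}
Let $E_1,\dots,E_N$ be increasing events determined by $A$ in finite sets
at mutual distances greater than $2m$, with union $V$. For $\delta>0$ put
$\zeta=2|V|\exp(-c\delta^2m^a)$. Then
$$
\P_h\Big(\bigcap_iE_i\Big)\le\prod_i\big(\P_{h-2\delta}(E_i)+\zeta\big)+\zeta .
$$
The same holds for decreasing events, with $h+2\delta$ in place of
$h-2\delta$.
\end{lemma}

\begin{proof}
Except with probability $\zeta$ we have $|\psi^m|\le\delta$ on $V$. In
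that case, within $V$,
$\{\varphi\ge h\}\subseteq\{\varphi^m\ge h-\delta\}\subseteq
\{\varphi\ge h-2\delta\}$. For the middle set the events are independent.
Decreasing events are treated in the same way.
\end{proof}

Unless another value is given, we apply this lemma with $\delta=h^{-2}/2$.

\begin{lemma}[Poisson approximation]\label{poisson}
Let $m\le p^{-\theta}$ and $|V|\le p^{-1-\theta}$, and let
$h_x\ge(1-\theta)h$ for $x\in V$. The set
$\{x\in V:\varphi^m_x\ge h_x\}$ is within total variation distance
$p^\theta$ of a set with independent sites and the same marginals.
Moreover, $A\cap V$ can be coupled so as to contain, except with
probability $2p^\theta$, a set with independent sites and density
$(1-o(1))p$.
\end{lemma}

\begin{proof}
By \cite[Theorem 2]{agg}, a family of indicators is within total
variation distance $C(b_1+b_2)$ of independent Poisson variables with the
same means. Here $b_1$ is the sum of the products of marginals over equal or
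adjacent pairs in a dependency graph, and $b_2$ is the sum of the joint
probabilities over adjacent pairs. By (\ref{pair}),
$b_1+b_2\le C|V|m^dp^{1+(d+5)\theta}=o(p^\theta)$. Apply this both to the
given set and to the independent one. For the last assertion take
$m=p^{-\theta}$ and $h_x=h+h^{-2}$, and discard the event that
$|\psi^m|>h^{-2}$ somewhere in $V$.
\end{proof}

A set is {\dof empty} if it contains no occupied site.

\begin{lemma}[empty cubes]\label{void}
A $D$-dimensional cube of side $s\ge\ell$ is empty with probability at
most $\exp(-c\,ps^D)+\exp(-s^c)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{poisson}, such a cube of side $\ell$ is empty with probability at
most $e^{-1}+o(1)$, even at level $h+h^{-2}$. If $s\le\ell^2$, the given
cube contains at least $c\,ps^D$ such cubes at mutual distances greater than $\ell$.
Otherwise it contains at least $c\sqrt s$ of them at mutual distances greater than
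$\sqrt s$. Apply Lemma~\ref{dec}.
\end{proof}

The next lemma describes the large deviations of $\psi^m$. We write
$\|v\|$ for the Euclidean norm of $v:\Z^d\to\mathbb R$, and $\|v\|_S$ for
that of its restriction to $S$. The Cauchy--Schwarz inequality on dyadic
shells gives
\begin{equation}\label{shell}
|\kappa_m*v(x)|\le C\sum_{t\in\{2m,4m,8m,\dots\}}t^{-a/2}\,\|v\|_{B(x,t)} .
\end{equation}

\begin{lemma}[far field]\label{far}
There is a constant $C_0$ such that the following hold whenever $V$ is
finite, $\rho,\delta>0$ and $\delta^2m^a\ge C_0\log(2|V|)$.
\begin{enumerate}
\item[\rm(i)] There is a deterministic family of at most $2e^{\rho^2/2}$
functions $v$ with $\|v\|\le\rho$ such that, except with probability
$e^{-\rho^2/2}$, one of them satisfies $|\psi^m-\kappa_m*v|\le3\delta$ on
$V$.
\item[\rm(ii)] If $a>1$ then, except with probability $e^{-\rho^2/2}$, the
set $\{x\in V:|\psi^m_x|>4\delta\}$ is covered by balls whose radii are at
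least $m$ and sum to at most $C\rho^2\delta^{-2}m^{1-a}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The symmetric set $\mathcal K=\{\xi:|\kappa_m*\xi|\le\delta\text{ on }V\}$
has probability at least $1/2$. By the Gaussian isoperimetric inequality
\cite{borell}, $\xi$ lies in $\mathcal K+\{v:\|v\|\le\rho\}$ except with
probability $e^{-\rho^2/2}$. Now argue as for the dual Sudakov inequality
\cite[Chapter 3]{lt}. Take a maximal family in $\{v:\|v\|\le\rho\}$ whose
distinct members satisfy $\max_V|\kappa_m*(v-v')|>2\delta$. The sets
$v+\mathcal K$ are disjoint. By the Cameron--Martin formula and symmetry,
each has probability at least $e^{-\rho^2/2}/2$. This bounds the size of
the family, and maximality gives (i).

For (ii), let $v$ be as in (i). If $|\psi^m_x|>4\delta$, then
$|\kappa_m*v(x)|>\delta$. Since $a>1$, (\ref{shell}) then provides
$t\ge m$ with $\|v\|^2_{B(x,t)}\ge c\delta^2m^{a-1}t$. By the Vitali
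covering lemma, these balls have a disjoint subfamily whose triples cover
them all. The radii in this subfamily sum to at most
$C\rho^2\delta^{-2}m^{1-a}$.
\end{proof}

\section{Upper Bound}\label{sec:ub}

Fix an integer $k\ge2$, and write $[k]=\{1,\dots,k\}$ and $d_j=d-r+j$. For
$2\le j\le r$, a {\dof $j$-slab} $G$ is a product, in any order, of $d_j$
copies of $\Z$ (the {\dof long} directions) and $r-j$ intervals of $k$
integers (the {\dof thin} directions). The only $r$-slab is $\Z^d$. The
{\dof threshold} of $x\in G$ is $r$ minus the number of neighbors of $x$
outside $G$. It is at least $j$.

A {\dof droplet} of $G$ is a nonempty finite connected subset of $G$ whose
sites can be ordered so that each is occupied, or has at least as many
earlier neighbors as its threshold. Removing the last site leaves at most
$2d$ components, and each is a droplet. Define
$$
f_j(s)=\sup_{G,x}\P\big(B(x,s)\text{ contains a droplet of $G$ of diameter
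at least }s\big),
$$
where $G$ ranges over $j$-slabs and $x\in G$. A droplet that is minimal
among those of diameter at least $s$ lies within distance $s$ of its last
site. Therefore, as in \cite{al}, for finite $V\subset G$,
\begin{equation}\label{AL}
\P\big(V\text{ contains a droplet of $G$ of diameter at least }s\big)\le|V|\,f_j(s).
\end{equation}

We call a function $\gamma=\gamma(h)$ a {\dof $j$-barrier} if there are
$c,C$ such that, for large $h$, we have $\gamma\ge p^{-c}$ and
$$
f_j(s)\le e^{-s^c}+s^Ce^{-\gamma}\qquad\text{for all }s\ge h^C .
$$
Our aim is a large $r$-barrier. The first three lemmas reduce this to a
single estimate in a $2$-slab, and are valid for all $a>0$.

\begin{lemma}[barriers suffice]\label{suffice}
If $\gamma$ is an $r$-barrier and $\alpha<1/d$, then $I(L,p)\to0$
uniformly in $L\le e^{\alpha\gamma}$.
\end{lemma}

\begin{proof}
If the cube becomes active, it is a droplet of $\Z^d$. Let $s$ be a large
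fixed power of $\gamma$, so that $f_r(s)\le\gamma^Ce^{-\gamma}$. For
$L>s$ use (\ref{AL}). For $h^C<L\le s$ use $I(L,p)\le f_r(L-1)$. For
$L\le h^C$ use $I(L,p)\le L^dp$.
\end{proof}

A {\dof section} of a set is obtained by fixing one long coordinate. A
droplet has no two consecutive empty sections: the first of its sites in
those sections would have at most one earlier neighbor.

\begin{lemma}[small droplets]\label{small}
If $\gamma\ge p^{-c}$ and $f_2(s_*)\le e^{-\gamma}$ for some
$s_*=s_*(h)\le\ell^2$, then $\gamma$ is a $2$-barrier.
\end{lemma}

\begin{proof}
Let $h^C\le s\le\sqrt\ell$. A droplet counted by $f_2(s)$ covers $s$
consecutive values of a long coordinate, and there are at most $Cs$
choices for these. Among the corresponding sections of $G\cap B(x,s)$,
choose $c\sqrt s$ consecutive pairs at mutual distances greater than
$\sqrt s$. Each pair must meet $A$, and does so with probability at most
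$Cps^D=o(1)$. Lemma~\ref{dec} gives $f_2(s)\le e^{-s^c}$. By (\ref{AL}),
this extends to $s\le\ell^2$ with a smaller $c$. For larger $s$,
(\ref{AL}) gives $f_2(s)\le Cs^de^{-\gamma}$.
\end{proof}

\begin{lemma}[adding a dimension]\label{step}
Let $3\le j\le r$ and let $\gamma$ be a $(j-1)$-barrier. Then
$\exp[\alpha\gamma(h-h^{-2})]$ is a $j$-barrier for some $\alpha>0$. If
$a>1$, this holds for every $\alpha\in(0,1/d_{j-1})$.
\end{lemma}

\begin{proof}
Write $\gamma$ for $\gamma(h-h^{-2})$. Cut a $j$-slab $G$ along a given
long direction into $(j-1)$-slabs, and call the droplets of these
{\dof flat}. A droplet of $G$ is a union of flat droplets, since the
components of its intersection with each smaller slab inherit a suitable
ordering.

We first show that flat droplets do not form long chains. Call $x$
{\dof $s$-bad} if the flat droplets contained in $B(x,4s)$ cover a path
from $B(x,s)$ to the complement of $B(x,2s)$. Suppose that $x$ is
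$100s$-bad and that no flat droplet in $B(x,400s)$ has diameter at least
$s$. Looking at the path at distances $110s$ and $190s$ from $x$, we find
two $s$-bad sites of $x+s\Z^d$ at distance at least $78s$ from each
other. The number of possible pairs is bounded.

Let $s_0$ be a large fixed power of $h$, and let $s_i=100^is_0$. Put
$$
\delta_i=\frac{h^{-2}}{10(i+1)^2},\qquad h_0=h-h^{-2},\qquad
h_{i+1}=h_i+2\delta_i ,
$$
so that $h_i\le h-h^{-2}/2$. Let $q_i$ be the supremum over $x$ of
$\P_{h_i}(x\text{ is $s_i$-bad})$. Then $q_0\le Cs_0^dp\le e^{-h}$, and
(\ref{AL}) and Lemma~\ref{dec} give
$$
q_{i+1}\le Cq_i^2+Ce^{-s_i^{a/2}}+Cs_i^d\big(e^{-s_i^c}+s_i^Ce^{-\gamma}\big).
$$
Choose a positive constant $c_1<\min(c,a/2,1/10)$ with $s_0^{c_1}\le h$,
and let $C_1=d+C+1$. Since $100^{c_1}<2$, induction yields
$q_i\le e^{-s_i^{c_1}}+s_i^{C_1}e^{-\gamma}$ for large $h$, as long as
$s_i$ is bounded by any fixed power of $\gamma$.

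Let $\mathcal C(V,t)$ be the event that the flat droplets contained in $V$
cover a path of diameter at least $t$. Choose $i$ with
$10s_i\le t<1000s_i$. On $\mathcal C(V,t)$, the set $V$ contains an
$s_i$-bad site or a flat droplet of diameter at least $s_i$. So, for $t$
between $h^C$ and any fixed power of $\gamma$,
\begin{equation}\label{chain}
\P_{h-h^{-2}/2}\big(\mathcal C(V,t)\big)\le|V|\big(e^{-t^c}+t^Ce^{-\gamma}\big),
\end{equation}
with $c,C$ independent of that power. Let $T\ge\gamma^2$ be a fixed power
of $\gamma$ with $T^c\ge\gamma$. By (\ref{chain}), $f_j(s)\le e^{-s^c}$
for $h^C\le s\le T^4$, with a smaller $c$.

Next fix $\alpha\in(0,1/d_{j-1})$, put $n=e^{\alpha\gamma}$, and let
$T^4\le s\le n$. A droplet counted by $f_j(s)$ covers $s$ consecutive
values of a long coordinate. Fix these, at the cost of a factor $Cs$, and
cut $G$ along this coordinate. Given $m\in[kT,\sqrt s]$, place within this
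range $N\ge cs/m$ layers $V_1,\dots,V_N$ at mutual distances greater than
$2m$, each the intersection of $B(x,s)$ with $T$ consecutive
$(j-1)$-slabs. The droplet crosses every layer, so all the events
$\mathcal C(V_i,T)$ occur. By (\ref{chain}), at level $h-h^{-2}/2$ each has
probability at most $\gamma^Cn^{d_{j-1}}e^{-\gamma}=o(1)$. Taking
$m=\sqrt s$ and $\delta=h^{-2}/10$ in Lemma~\ref{dec}, we obtain
$f_j(s)\le e^{-s^c}$ for all $s\in[h^C,n]$. By (\ref{AL}), $n^c$ is a
$j$-barrier.

Finally let $a>1$, and take $s=n$ and $m=kT$ instead. Apply
Lemma~\ref{far}(ii) to the union of the layers, with the same $\delta$ and
with $\rho^2=n$. The radii sum to $o(n)$, so the balls meet $o(N)$ layers.
In each other layer, $\mathcal C(V_i,T)$ occurs for the set
$\{\varphi^m\ge h-4\delta\}$. These events are independent. Each has
probability $o(1)$, by comparison with level $h-5\delta$ as in the proof of
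Lemma~\ref{dec}. Therefore
$$
f_j(n)\le Cn\big(e^{-n/2}+2^N\,o(1)^{N/2}\big)\le e^{-cn/T}.
$$
Since $n/T=e^{(\alpha-o(1))\gamma}$, the last assertion follows from
(\ref{AL}).
\end{proof}

It remains to estimate $f_2$ on scale $\ell$. From now on
$G=\Z^{D+1}\times[k]^{r-2}$. We begin with independent sites and
deterministic defects. For a finite set $H\subset\Z$ let
$X_H=H^{D+1}\times[k]^{r-2}$.

\begin{lemma}[stability]\label{stable}
For every $\epsilon>0$ there are $k$, $M$ and $C$ such that the following
holds for small $p$ and all $H$. Let $A^0$ contain the sites of $G$
independently with probability $1-e^{-p}$, and let the occupied set be
$A^0\cup X_H$. The probability that a given ball of radius $M\ell$
contains a droplet of diameter at least $M\ell$ is at most
$$
\exp\big[-(D+1)(\lambda-\epsilon)\ell+C|H|+C\log\ell\big].
$$
\end{lemma}

The proof needs three preparatory lemmas, and the fact that $g$ is
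decreasing and convex. To check this fact, let $n=r-1$. Solving
(\ref{beta}) gives $1-\beta=\exp[-(n+1)z/2-\omega]$, where $\omega>0$ and
$\cosh\omega=S:=e^{z/2}\cosh(nz/2)$. We have
$4S'^2-n^2(S^2-1)\ge n^2(1-e^z(1-z))\ge0$, so $\omega'\ge n/2$. The
identity $S''=S'+(n^2-1)S/4$ then gives $\omega''\le\omega'$. It follows
that $1-\beta$ is decreasing and convex, and hence so is $g$.

As $g$ vanishes at infinity, $g(z)=\int_0^\infty(u-z)_+\,g''(u)\,du$. Let
$$
\hat g(z)=\int_\eta^{1/\eta}(u-z)_+\,g''(u)\,du ,
$$
with $\eta>0$ so small that $\int_0^\infty\hat g(z^D)\,dz\ge\lambda-\epsilon$.
The function $\hat g$ is bounded and non-increasing, and vanishes beyond
$1/\eta$. With $\chi=g(1/\eta)/3$, we have $\hat g+3\chi\le g$ on
$(0,1/\eta]$. Put $M=(D+1)\eta^{-1/D}$.

For $\mathbf x\in[0,\infty)^{D+1}$ let $z_i(\mathbf x)=p\prod_{j\ne i}x_j$.
Define
$$
\Psi(\mathbf n)=\inf\int\sum_i\hat g\big(z_i(\mathbf x)\big)\,dx_i ,
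$$
the infimum being over coordinatewise non-decreasing, piecewise linear
paths from $0$ to a point that is at least $\mathbf n$ in each coordinate.

\begin{lemma}[potential]\label{potential}
The function $\Psi$ is non-decreasing and subadditive, and
$$
\Psi(\mathbf n+\mathbf s)\le\Psi(\mathbf n)+\sum_is_i\,\hat g\big(z_i(\mathbf n)\big).
$$
If $\max_in_i\ge M\ell$, then $\Psi(\mathbf n)\ge(D+1)(\lambda-\epsilon)\ell$.
\end{lemma}

\begin{proof}
Monotonicity is clear. The next two assertions follow by concatenating
paths, because $\hat g$ is non-increasing. For the last, fix
$u\le1/\eta$, and stop an admissible path at the point $\mathbf x$ with
$\sum_ix_i=(D+1)u^{1/D}\ell$. The form $\sum_iz_i\,dx_i$ is the
differential of $p\prod_ix_i$. So the inequality of the arithmetic and
geometric means gives
$$
\int\sum_i(u-z_i)_+\,dx_i\ge u\sum_ix_i-p\prod_ix_i\ge Du^{1+1/D}\ell .
$$
The right side equals $(D+1)\ell\int_0^\infty(u-z^D)_+\,dz$. Now integrate
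against $g''(u)\,du$ over $[\eta,1/\eta]$.
\end{proof}

Consider disjoint sets $U_{i,t}$, with $i\ge1$ and $0\le t\le r-2$, that
are independently empty with probability $e^{-z}$. Say there is a
{\dof gap} at $i$ if $U_{i+1,0}$ and all the $U_{i,t}$ are empty. Let
$Q_n$ be the probability of no gap at $1,\dots,n$, with $Q_0=Q_{-1}=1$.
Conditioning on the sets with $i=1$, we find
$Q_n=(1-e^{-(r-1)z})Q_{n-1}+e^{-(r-1)z}(1-e^{-z})Q_{n-2}$. By
(\ref{beta}) and induction,
\begin{equation}\label{gaps}
e^{-(n+1)g(z)}\le Q_n\le e^{-ng(z)} .
\end{equation}

A {\dof window} is a union of $T$ consecutive sections of $G$, such as
$[T]\times\Z^D\times[k]^{r-2}$.

\begin{lemma}[blocked windows]\label{window}
There are $T$ and $k$ such that the following holds for small $p$. Let
$F\subset\Z^D$ and $z=p|F|\in(0,1/\eta]$. Suppose that the occupied sites
of the above window are those of $A^0$ in $[T]\times F\times[k]^{r-2}$.
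There is an event determined by these sites, on which we call the window
{\dof blocked}, with two properties. No droplet meets both end sections of
a blocked window, and
$$
\P(\text{\rm the window is not blocked})\le\exp\big[-T(\hat g(z)+\chi)\big].
$$
\end{lemma}

\begin{proof}
Let $\langle i,y\rangle=\{i\}\times\Z^D\times\{y\}$, and call the elements
of $\{1,k\}^{r-2}$ corners. A corner $w$ has a left gap at
$i\in[1,T-1]$ if $\langle i,w\rangle$, $\langle i+1,w\rangle$ and
$\langle i,y\rangle$, for all neighbors $y$ of $w$ in $[k]^{r-2}$, are empty. Right gaps
at $i\in[2,T]$ are defined with $i-1$ in place of $i+1$. Let $\Sigma_u$ be
the set of $y\in[k]^{r-2}$ within distance $1$ of a point of
$\{1,u,u+1,k\}^{r-2}$ that is not a corner. The window is blocked if:
\begin{enumerate}
\item[(a)] no two of its occupied sites are within graph distance $2$;
\item[(b)] for some $u\in10\Z\cap[10,k-10]$, none of its occupied sites
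has thin coordinates in $\Sigma_u$;
\item[(c)] for some $t$, each corner $w$ has a left gap at some
$i_w\le t$ and a right gap at some $i'_w>t$.
\end{enumerate}

Assume these. Let $w(y)$ be the corner whose $j$th coordinate is $1$ if
$y_j\le u$, and $k$ otherwise. Let $W$ be the union of the sets
$\langle i,y\rangle$ with $i_{w(y)}\le i\le i'_{w(y)}$. A site of
$\langle i,y\rangle\subseteq W$ has threshold
$2+\#\{j:y_j\ne1,k\}$. It has at most one neighbor outside $W$ in the
first direction, and at most one in each thin direction $j$ with
$y_j\in\{u,u+1\}$; it has no others in $G\setminus W$. So these neighbors
fall short of the threshold by at least one. If they fall short by exactly
one, then $i\in\{i_{w(y)},i'_{w(y)}\}$ and $y\in\{1,u,u+1,k\}^{r-2}$. In
that case the site has no occupied neighbor in $W$, by (c) when $y$ is a
corner and by (b) when it is not. In every case it has at most one, by (a).

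Hence no unoccupied site of $W$ can be the first such site in a droplet.
A droplet meeting both ends of the window would contain two adjacent sites
in sections $t$ and $t+1$. These sections lie in $W$, so both sites would
be occupied, contradicting (a).

If (c) fails, consider the least $t$ such that every corner has a left gap
in $[1,t]$, taking $t=T$ if there is none. Some corner has no left gap in
$[1,t-1]$, and some corner has no right gap in $[t+2,T]$. For fixed $t$
and fixed corners these events are independent. By (\ref{gaps}), (c) fails
with probability at most $4^rTe^{-(T-2)g(z)}$. For large $T$ this is at
most $\frac13e^{-T(\hat g(z)+\chi)}$, uniformly in $z$. The sets
$\Sigma_u$ in (b) are disjoint and have at most $8^r$ elements. So (b)
fails with probability at most $(1-e^{-8^rT/\eta})^{k/10-2}$, which is as
small as we wish for large $k$. Finally, (a) fails with probability $O(p)$.
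As $\hat g$ is bounded, the result follows.
\end{proof}

Fix these $T$ and $k$. A {\dof box} $R$ is a product of $D+1$ finite
intervals with $[k]^{r-2}$. Let $\dim R$ be the vector of the lengths of
these intervals, let $\sigma(R)$ be their sum, and write
$\Psi(R)=\Psi(\dim R)$. Call $R$ {\dof spanned} if it is the smallest box
containing some droplet, in the setting of Lemma~\ref{stable}.

\begin{lemma}[one growth step]\label{border}
There are $\tau>0$ and $C$ with the following property. Let
$R'\subseteq R$ be boxes with sides at most $3M\ell$ and
$\sigma(R)-\sigma(R')\le\tau\ell$. There is an event $E(R',R)$, determined
by $A^0\cap(R\setminus R')$, which occurs whenever $R$ is spanned and
satisfies
$$
\P\big(E(R',R)\big)\le\exp\big[\Psi(R')-\Psi(R)+C(1+|H|)\big].
$$
\end{lemma}

\begin{proof}
Disregard occupied sites outside $R$. Write $\mathbf n=\dim R'$,
$\mathbf n+\mathbf s=\dim R$ and $z_i=z_i(\mathbf n)$, and let $J$ be the
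set of $i$ with $z_i\le1/\eta$. For each $i\in J$, choose at least
$s_i/T-2$ disjoint windows in direction $i$, within the range of $R$ and
outside that of $R'$. Call a site of $R$ {\dof shared} if at least two of
its coordinates are outside the range of $R'$. Discard each window that
contains a shared site of $A^0$, or whose range meets $H$. Let $E(R',R)$
be the event that none of the remaining windows is blocked. It occurs if
$R$ is spanned.

Let $\nu$ be the number of shared sites of $A^0$ in the chosen windows.
Given the states of the shared sites, the remaining windows are
independent and Lemma~\ref{window} applies to each. The conditional
probability of $E(R',R)$ is therefore at most
$$
\exp\Big[-\sum_{i\in J}s_i\big(\hat g(z_i)+\chi\big)+C(1+|H|+\nu)\Big].
$$
The chosen windows contain at most $C\tau\ell^D\sum_{i\in J}s_i$ shared
sites, and $p\ell^D=1$. So $\E\,e^{C\nu}\le\exp(\chi\sum_{i\in J}s_i)$ if
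$\tau$ is small. Since $\hat g(z_i)=0$ for $i\notin J$,
Lemma~\ref{potential} completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{stable}]
Let $R$ have sides at most $3M\ell$, and suppose it is spanned. Among the
droplets in $R$ whose smallest enclosing box $R'$ has
$\sigma(R')\ge\sigma(R)-\tau\ell$, take a minimal one, and remove its last
site. This leaves $t\in\{0,\dots,2d\}$ disjoint droplets. They span boxes
$R_1,\dots,R_t\subseteq R'$ with
$$
\sigma(R_i)<\sigma(R)-\tau\ell,\qquad
\dim R'\le(1,\dots,1)+\sum_i\dim R_i .
$$
By Lemma~\ref{potential}, $\Psi(R')\le C+\sum_i\Psi(R_i)$.

The events that the $R_i$ are spanned are increasing in $A^0$, and they
occur disjointly. By the van den Berg--Kesten inequality \cite{bk}, the
probability of this is at most the product of their probabilities. The
event $E(R',R)$ also occurs, and is independent of $A^0\cap R'$. There are
at most $\ell^C$ choices of $R',R_1,\dots,R_t$. Consequently
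$Z(R)=e^{\Psi(R)}\P(R\text{ is spanned})$ satisfies
$$
Z(R)\le\ell^Ce^{C|H|}\max\big(1,\max_{R''}Z(R'')\big)^{2d},
$$
where $R''$ ranges over boxes in $R$ with
$\sigma(R'')<\sigma(R)-\tau\ell$. After a bounded number of iterations no
box remains, so $\log Z(R)\le C|H|+C\log\ell$. A droplet as in the
statement spans one of at most $\ell^C$ boxes, each having a side of
length at least $M\ell$. Apply the last part of Lemma~\ref{potential}.
\end{proof}

We now return to the Gaussian set $A$.

\begin{lemma}[comparison with independent sites]\label{couple}
Let $a>1$. Fix $\epsilon',M'>0$ and let $V$ be the intersection of $G$ with a ball of radius at most $M'\ell$. For
some $p'=(1+o(1))p$, we can couple $A$ with a set $A^0$ having independent
sites and density $1-e^{-p'}$, so that the following holds except with
probability $Ce^{-M'\ell}$:
$$
A\cap V\subseteq A^0\cup X_H\quad\text{for some $H$ with }|H|\le\epsilon'\ell .
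$$
\end{lemma}

\begin{proof}
Let $m$ be a small fixed power of $1/p$, let $\delta=h^{-2}$, and put
$Y=\{\varphi^m\ge h-4\delta\}$. Apply Lemma~\ref{far}(ii) with
$\rho^2=2M'\ell$. Except with probability $e^{-M'\ell}$, every coordinate
projection of $(A\cap V)\setminus Y$ has size $o(\ell)$.

Cover $V$ by a grid of boxes $U$ with long sides $m^2$. The core of $U$ is
the set of its sites at distance greater than $m$ from $G\setminus U$. The
restrictions of $Y$ to the cores are independent. The probability that $Y$
meets a core in exactly one specified site is at most $(1+o(1))p$. As
$p|U|\to0$, this is at most the corresponding probability for $A^0$, for a
suitable $p'$. We may thus couple the two sets so that they agree in
every core that $Y$ meets in exactly one site.

Put $n_U=0$ if $Y\cap U$ is the empty set or a single site of the core.
Otherwise let $n_U$ be the largest size of a projection of $Y\cap U$ to a
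long axis. By (\ref{pair}),
$$
\P(n_U>0)\le|U|^2p^{1+\theta}+Cp|U|/m=o(p|U|).
$$
If $n_U\ge n$, then $Y\cap U$ contains a set $Z$ of $n$ sites with
distinct values of one coordinate. Because $a>1$, such a set has
$\sum_{x,y\in Z}K(x-y)\le Cn$. So (\ref{many}) gives
$\P(n_U\ge n)\le d\,|U|^np^{cn}\le p^{cn/2}$, provided the power defining
$m$ is small enough. Use the first bound for $n\le4/c$ and the second for
larger $n$. For every fixed $t$ we get $\E\,e^{tn_U}=1+o(p|U|)$.

The boxes fall into at most $2^d$ classes, within each of which the $n_U$
are independent, and $\sum_Up|U|\le C\ell$. Markov's inequality with large
$t$ shows that $\sum_Un_U\le\epsilon'\ell/(2d)$ except with probability
$Ce^{-M'\ell}$. Let $H$ be the union of the projections of
$(A\cap V)\setminus A^0$ to the long axes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{weak} (upper bound)]
Fix a small $\epsilon>0$ and take $k,M$ from Lemma~\ref{stable}. Use
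Lemma~\ref{couple} with $M'>2M+(D+1)\lambda$, and then Lemma~\ref{stable}
with $p'$ in place of $p$, summing over $H$. The number of relevant sets
$H$, multiplied by $e^{C\epsilon'\ell}$, is at most $e^{\epsilon\ell}$ if
$\epsilon'$ is small. Our hypotheses are invariant under translations and
permutations of coordinates, so the resulting bound holds in every
$2$-slab. For $s_*=M(p')^{-1/D}$ we obtain
$$
f_2(s_*)\le\exp\big[-(D+1)(\lambda-2\epsilon)\ell\big].
$$
By Lemma~\ref{small}, $(D+1)(\lambda-2\epsilon)\ell$ is a $2$-barrier.
Since $d_2=D+1$, Lemma~\ref{step} shows that
$\exp_{j-2}[(\lambda-j\epsilon)\ell]$ is a $j$-barrier for $3\le j\le r$.
Now apply Lemma~\ref{suffice}, noting that $d=D+1$ when $r=2$, and that
$\epsilon$ is arbitrary.
\end{proof}

\section{Lower Bound}\label{sec:lb}

This section uses only (\ref{K1}), with any $a>0$. For $1\le j\le r$, a
{\dof $j$-block} of size $n$ is a product, in any order, of $d_j$
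intervals with lengths in $\{n,n+1\}$ and $r-j$ single points. It is
{\dof filled} if its sites can be ordered so that each is occupied or has
at least $j$ earlier neighbors. It is {\dof filled with help} if the same
holds when every occupied site $x+e_i$ outside the block also counts as an
earlier neighbor of $x$. Here $e_1,\dots,e_d$ is the standard basis. Let
$\pi_j(n)$ and $\pi_j^+(n)$ be the infima of the probabilities of these
two events over $j$-blocks of size $n$. A $1$-block is filled exactly when
it is not empty, and $I(L,p)\ge\pi_r(L)$.

Build a $j$-block from its lowest corner by adding faces in its $d_j$
positive directions cyclically. Each face is a $(j-1)$-block, and each of
its sites has a neighbor in the part already built. At most $d_j$ faces of
each size are used. Thus, by the Harris inequality,
\begin{equation}\label{faces}
\inf_n\pi_j(n)\ge p\prod_{s\ge1}\pi_{j-1}(s)^{d_j},
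\end{equation}
and the same holds with $\pi^+$ on both sides.

\begin{lemma}[nucleation]\label{nucleus}
For every $\epsilon>0$ and small $p$,
$$
\inf_n\pi_2(n)\ge e^{-C\ell}\qquad\text{and}\qquad
\inf_n\pi_2^+(n)\ge e^{-(D+1)(\lambda+\epsilon)\ell}.
$$
\end{lemma}

\begin{proof}
For $s\le\ell^{1-\theta/2}$ use $\pi_1(s)\ge p$. For
$\ell^{1-\theta/2}\le s\le\ell$, Lemma~\ref{poisson} gives
$\pi_1(s)\ge c\,ps^D$. For $s\ge\ell$ use Lemma~\ref{void}. It follows
that $-\sum_s\log\pi_1(s)\le C\ell$, which proves the first bound. It also
follows that the terms with $s\notin[\eta\ell,\ell/\eta]$ contribute at
most $\epsilon\ell/2$, if $\eta$ is small.

Divide the remaining sizes into runs of $T$ consecutive integers, with $T$
large and fixed. For a run starting at $s$ and a given direction, the $T$
faces contain consecutive parallel $D$-dimensional cubes
$U_{1,0},\dots,U_{T,0}$ of side $s$. Let $U_{T+1,0}$ be the next such cube.
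Let $U_{i,1},\dots,U_{i,r-2}$ be the translates of $U_{i,0}$ by the basis
vectors perpendicular to the $2$-block. If there is no gap at
$1,\dots,T$, then all $T$ faces are filled with help. By
Lemma~\ref{poisson} and (\ref{gaps}), this has probability at least
$\exp[-(T+1)g(ps^D)-o(1)]$, uniformly over the runs. The sum of the
exponents over the runs is a Riemann sum, and is at least
$-(1+1/T)(\lambda+o(1))\ell$. Multiply over the runs, the other sizes and
the $D+1$ directions, using the Harris inequality.
\end{proof}

\begin{lemma}[spreading]\label{spread}
Let $2\le j\le r$, $\alpha>1/d_j$ and $\gamma\ge p^{-c}$. Suppose that
$\pi_{j-1}(t)\ge1-e^{-t^c}$ for all $t\ge t_0$, where $\log t_0=o(\gamma)$.
If $\inf_n\pi_j(n)\ge e^{-\gamma}$ at level $h+h^{-2}$, then at level $h$,
for some $c'>0$,
$$
\pi_j(n)\ge1-e^{-n^{c'}}\qquad\text{for all }n\ge e^{\alpha\gamma}.
$$
The same holds with $\pi_j^+$ in place of $\pi_j$ in both hypothesis and
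conclusion. For $j=r$, the hypothesis on $\pi_r^+$ gives the conclusion
for $\pi_r$.
\end{lemma}

\begin{proof}
Choose $\eta>0$ with $d_j(1-\eta)>1/\alpha$, and let $t=n^\eta\ge t_0$. A
$j$-block of size $n$ contains $N\ge cn^{d_j(1-\eta)}$ cubes of side $t$
and dimension $d_j$, away from its boundary and at mutual distances
greater than $2t$. Now $Ne^{-\gamma}$ is at least a positive power of $n$.
By Lemma~\ref{dec}, one of these cubes is filled (respectively, filled
with help) except with probability $e^{-n^{c}}$. Except with probability
$Cn^de^{-t^c}$, every $(d_j-1)$-dimensional cube of side $t$ in the block
is filled as a $(j-1)$-block. The active cube can then be translated one
step at a time in any direction, until it has visited every site. When
$j=r$, all the help it received came from inside the block.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{weak} (lower bound)]
We claim that for $2\le j\le r$ and every $\epsilon>0$,
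\begin{align*}
\pi_j(n)&\ge1-e^{-n^c}&&\text{for }n\ge\exp_{j-1}(C\ell),\\
\pi_j^+(n)&\ge1-e^{-n^c}&&\text{for }n\ge\exp_{j-1}[(\lambda+\epsilon)\ell].
\end{align*}
For $j=2$ use Lemmas \ref{nucleus} and \ref{spread}; Lemma~\ref{void}
allows $t_0=\ell^2$. For the induction, suppose that $\pi_{j-1}(n)$ is at
least $e^{-\gamma}$ for all $n$, and at least $1-e^{-n^c}$ for
$n\ge e^{\alpha\gamma}$. Then (\ref{faces}) gives
$\inf_n\pi_j(n)\ge\exp(-C\gamma e^{\alpha\gamma})$, and similarly with
help. So for $j\ge3$ we may apply Lemma~\ref{spread} with $\gamma$ equal
to $\exp_{j-2}(C\ell)$ or $\exp_{j-2}[(\lambda+\epsilon/2)\ell]$,
respectively. In both cases $\log t_0=\exp_{j-3}(C\ell)=o(\gamma)$. This
proves the claim. At $j=r$ the last assertion of Lemma~\ref{spread}
removes the help.
\end{proof}

\section{Strong Correlations}\label{sec:strong}

Assume now that $a\le1$, and take $k=2$. Put $\mu=\log p^{-1}$ if $a<1$,
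and $\mu=\log\log p^{-1}$ if $a=1$. Let $\ell_*=\mu^{1/D}\ell$, so that
$p\ell_*^D=\mu$ and $b\sim2\ell_*^a/h^2$.

\begin{lemma}[raising the field]\label{raise}
If (\ref{K2}) holds, then $\inf_n\pi_2(n)\ge e^{-Cb}$.
\end{lemma}

\begin{proof}
Put the lowest corner of the block at the origin. Each face of size $s$
contains a $D$-dimensional cube of side $s$ lying in $B(0,s)$. Let $E$ be
the event that the origin is occupied and none of these cubes is empty.
On $E$ the block is filled.

Let $\ell'=C_1\ell_*$, with $C_1$ large. For $t\ge1$, (\ref{K2}) shows
that $v_t=Ct^{(a-d)/2}1_{B(0,2t)}$ satisfies $\kappa*v_t\ge1$ on $B(0,t)$,
while $\|v_t\|\le Ct^{a/2}$. Let
$$
v=\frac{20D}{h}\sum_{t\in\{\ell',\ell'/2,\ell'/4,\dots\},\ t\ge1}v_t ,
$$
so that $\|v\|^2\le Cb$. Let $\tilde\P$ be the law obtained by adding $v$
to $\xi$. The field is nowhere lowered, and for $s\le\ell'$ it is raised on
$B(0,s)$ by at least $(20D/h)\log(\ell'/s)$.

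On $B(0,\sqrt{\ell'})$ the rise is at least $5h$, so each site there fails
to be occupied with probability at most $e^{-3\mu}$. For
$\sqrt{\ell'}\le s\le\ell'$, define $h_s$ by
$p(h_s)=p(\ell'/s)^D=C_1^D\mu/s^D$, which is at most $p^{1/3}$. By
(\ref{tail}) the rise on $B(0,s)$ is at least $h-h_s$. Lemma~\ref{void} at
level $h_s$ shows that a cube of side $s$ is empty under $\tilde\P$ with
probability at most $e^{-3\mu}$, if $C_1$ is large. For $s>\ell'$,
Lemma~\ref{void} at level $h$ shows that the probabilities of emptiness sum
to at most $C\ell'e^{-3\mu}+o(1)$. By the Harris inequality,
$$
\tilde\P(E)\ge\exp\big(-C-C\ell'e^{-3\mu}\big)\ge e^{-Cb}.
$$
Finally, the Cameron--Martin formula and the Cauchy--Schwarz inequality
give $\P(E)\ge\tilde\P(E)^2e^{-\|v\|^2}$.
\end{proof}

For the converse we must also rule out fluctuations concentrated on small
sets, such as thin tubes.

\begin{lemma}[no cheaper fluctuation]\label{cheaper}
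If $\epsilon>0$ is small enough and $s=\epsilon\ell_*$, then
$f_2(s)\le e^{-cb}$.
\end{lemma}

\begin{proof}
Let $V$ be the intersection of a $2$-slab with a ball of radius $s$ centered in it. If
$a=1$ let $m=C_1h^4$, with $C_1$ large. If $a<1$ let $m=p^{-\eta}$, with
$0<\eta<\min(\theta/2,(1-a)/D)$. In both cases Lemma~\ref{far}(i) applies
with $\delta=1/h$, and
\begin{equation}\label{budget}
sh^2/m\ge c\,s^a/h^2 .
\end{equation}
Take $\rho^2=\chi s^a/h^2$, where $\chi\in(0,1)$ is a small constant. Until
the last step, $c$ and $C$ do not depend on $\chi$ or $\epsilon$.

Fix a member $v$ of the family in Lemma~\ref{far}(i). Let $u_t(x)$ be $h$
times the term with index $t$ on the right side of (\ref{shell}), and let
$u=\sum_tu_t$. If $v$ is the approximating member, then $A\cap V$ is
contained in
$$
Y=\big\{x\in V:\varphi^m_x\ge h-(3+u(x))/h\big\}.
$$
Fix also a long direction, say the first, and an interval $J$ of $s$
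values of this coordinate in $V$. We bound the probability that $Y$ meets
every two consecutive sections of $V$ over $J$.

Call $i\in\Z$ {\dof light} if
$$
h^2\sum_{y:\,|y_1-i|\le t}v(y)^2\le100\,\chi s^{a-1}t\qquad\text{for all }t\ge1 .
$$
Since $h^2\|v\|^2\le\chi s^a$, the Vitali covering lemma shows that at most
$s/10$ integers are not light. So $J$ contains at least $s/(4m)$ intervals of length
$m$, at mutual distances greater than $2m$, each containing a light point.
Call the part of $V$ over such an interval a layer.

For $x$ in a layer and $t\ge m$ we have
$h^2\|v\|_{B(x,t)}^2\le C\chi s^{a-1}\min(t,s)$. As $a\le1$, this gives
$$
u_t(x)\le C\sqrt\chi\,\min\big(1,(s/t)^{a/2}\big).
$$
A section has at least $s^D$ sites $x$, and a given site lies in $B(x,t)$
for at most $Ct^D$ of them. So for $t\le s$, the average of $u_t^2$ over a
section of a layer is at most $C(t/s)^{D+1-a}\le Ct/s$.

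Let $n\ge0$ be an integer. The terms with $t>2^{-n}s$ contribute at most
$C\sqrt\chi\,(n+1)$ to $u(x)$. The other terms have average sum at most
$C2^{-n/2}$, and there are none if $2^n>s$. Hence the proportion of a
section on which $u>1+C\sqrt\chi\,(n+1)$ is at most $C2^{-n/2}$. For small
$\chi$ we draw two conclusions. First, $3+u\le\theta h^2$ throughout each
layer. Second, the average of $e^{2u}$ over each section of a layer is at
most $C$. By (\ref{tail}), such a section contains on average at most
$Cps^D=C\epsilon^D\mu$ sites of $Y$.

If the sites of $Y$ were independent, it would miss a given pair of these
sections with probability at least $\exp(-C\epsilon^D\mu)$. This is at
least $m^{-1/4}$ when $\epsilon$ is small. The probability that $Y$ meets
all consecutive pairs in a layer would then be at most
$\exp(-m^{3/4}/3)\le p$. A layer has at most $Cm\mu/p\le p^{-1-\theta}$
sites, so by Lemma~\ref{poisson} the true probability is at most
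$2p^\theta$. The layers are independent.

A droplet counted by $f_2(s)$ has no two consecutive empty sections.
Summing over $v$, the direction and $J$, we obtain
$$
f_2(s)\le e^{-\rho^2/2}+Cs\,e^{\rho^2/2}\,(2p^\theta)^{s/(4m)} .
$$
By (\ref{budget}) this is at most $e^{-cb}$, provided $\chi$ is small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{strong}]
By Lemmas \ref{cheaper} and \ref{small}, $cb$ is a $2$-barrier. By
Lemma~\ref{step}, $\exp_{r-2}(cb)$ is an $r$-barrier for a smaller $c$.
Lemma~\ref{suffice} gives the first assertion. For the second, run the
induction for $\pi_j$ at the end of Section~\ref{sec:lb}, starting from
Lemma~\ref{raise} instead of Lemma~\ref{nucleus}. Since $b\ge p^{-c}$, it
applies with $b$ in place of $\ell$, and yields $\pi_r(L)\ge1-e^{-L^c}$ for
$L\ge\exp_{r-1}(Cb)$.
\end{proof}

\section*{Open Problems}

\begin{enumerate}
\item[(i)] Suppose that $\kappa$ is asymptotic to a power of the Euclidean
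norm. Is the threshold in Theorem~\ref{strong} sharp, and what is its
constant for the free field on $\Z^3$?
\item[(ii)] Let $d=r=2$. For which fields does the $\sqrt p$ correction of
\cite{local,hm} persist? Optimizing a small rise of the field suggests a
relative correction of at least $p^{a-1}$, which is larger when $1<a<3/2$.
\item[(iii)] Does Theorem~\ref{weak} remain true for kernels $\kappa$ that
change sign?
\end{enumerate}

\end{document}
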